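# Forecasting Turbulent Modes from Noisy Data at a Nearly Parametric Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much data is needed to forecast a few Fourier modes of a stochastically forced dissipative PDE. The nonlinearity is unknown, and the only data are $N$ observations of these modes at a fixed noise level. We construct a nonparametric forecast whose mean square error exceeds that of the perfect model with exact Bayesian filtering by at most $N^{-1}\exp(C(\log N)^{\theta})$, provided $\theta=b/(1+\alpha)<1$. Here $\alpha$ is the growth exponent of the dissipation rates, and $b$ measures the tails of the nonlinear term. No smoothness, mixing or finite-dimensionality is assumed. A matching lower bound shows that the exponent $\theta$ is sharp, and that the rate $N^{-1+o(1)}$ is attainable exactly when $\theta<1$. The upper bound applies to the stochastic Lorenz-96 model and, with $\theta=2/5$, to hyperviscous barotropic turbulence.

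## 1. Introduction

Forecasts of a turbulent flow usually concern a few large-scale modes. These modes are measured with error, and they interact with infinitely many unobserved modes through terms that may be unknown. One would like to learn the forecast from the measurements alone, without positing a closure.

Berry and Harlim [1] approached this problem with the diffusion forecast of [2], which expands densities in a learned basis and advances the coefficients by a matrix. They built the basis in delay coordinates and assimilated observations by Bayes' rule. In their experiments, the method competed with the perfect model when both saw the same noisy modes. Their theory has two limitations. It recovers the dynamics only as the observation noise vanishes, and it needs an amount of data that is exponential in the dimension of the attractor. They left the second issue as an open challenge.

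Later work handles fixed noise under structural restrictions. Infinitely many delays remove the noise for systems with pure point spectrum [3], but the limiting kernel discards the continuous spectrum [4]. Noise-robust Koopman approximations are available for finite-dimensional invariant subspaces [5].

The closest quantitative result is due to Han, Jiang and Wu [6]. Improving on [7], they determine the optimal prediction risk for hidden Markov models with finitely many states. For continuous states, Park and Tu [8] bound the error of truncating the past when the model is known, and leave the sample complexity open. Wieck-Sosa and Shalizi [9] obtain rates when the past has a finite-dimensional sufficient statistic. None of these results gives a learning rate for an unknown infinite-dimensional system.

In this paper we remove both limitations for stochastically forced systems. We prove that a forecast trained on noisy partial observations approaches the perfect model at the rate $N^{-1+o(1)}$, and we find the order of the $o(1)$ term. The key step is a bound on the numerical rank of the transition operator that holds for *every* measurable nonlinearity. Thus the observations can be described by few parameters even though the nonlinearity cannot.

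Several tools are borrowed. Our models are observable operator models [10], and counting low-rank models by discretizing their matrices follows [11]. The averaging of Bayesian predictors comes from [12, 6], and the information bound on the memory from [7, 6]. Comparing hyperviscous flows with a linear equation by Girsanov's theorem goes back to [13, 14]. To our knowledge, the rank bound (Lemma 1), the resulting rates and the lower bound are new.

Section 2 constructs the forecast and bounds its error. Section 3 shows that the bound is sharp. Section 4 treats the Lorenz-96 and barotropic models, and Section 5 is a summary.

## 2. Nonparametric operator modeling

Consider
$$du=(-\mathcal Au+G(u))\,dt+Q^{1/2}dW,\tag{1}$$
where $\mathcal A$ and $Q$ are diagonal in the Fourier basis and have positive eigenvalues. Dividing each mode by its forcing amplitude gives
$$dx_k=(-\lambda_kx_k+F_k(x))\,dt+dW_k ,\tag{2}$$
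with $F=Q^{-1/2}G$ and independent Brownian motions $W_k$. There may be finitely or infinitely many modes. We assume $0<\lambda_1\le\lambda_2\le\cdots$ and $\lambda_k\ge ck^\alpha$ for some $\alpha>0$. For $\mathcal A=(-\Delta)^p$ on the $n$-torus, $\alpha=2p/n$.

The data are
$$v_i=u_i+\sigma\xi_i,\qquad u_i=h(x(i\tau))\in\mathbb R^d,$$
where the $\xi_i$ are independent standard Gaussian vectors, independent of $x$. A complex Fourier mode has $d=2$.

Define the *action* $A_t=\int_0^t|F(x(s))|^2ds$. For $b\ge1$, let $\mathcal C(b,K)$ consist of all stationary weak solutions of (2), with Borel maps $F:\mathbb R^{\mathbb N}\to\ell^2$ and $h:\mathbb R^{\mathbb N}\to\mathbb R^d$, such that
$$\|A_\tau\|_{L^q}\le Kq^b,\qquad \|h(x(0))\|_{L^q}\le Kq^b\qquad\text{for all }q\ge1.\tag{3}$$
The case $b=1$ is an exponential moment condition. The quadratic nonlinearities of Section 4 have $b=2$. Constants $c,C>0$ depend only on $(\lambda_k),\tau,\sigma,d,b,K$.

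The *perfect model* knows $F$, $h$, the stationary law and the entire past $v_{\le N}$. A forecast $\hat u$ sees only $v_{1:N}=(v_1,\dots,v_N)$. Its excess mean square error at lead time $j\tau$ is
$$\operatorname{Err}_j(\hat u)=\mathbb E\big|\hat u-\mathbb E[u_{N+j}\mid v_{\le N}]\big|^2 .$$

When $F=0$, (2) is an Ornstein–Uhlenbeck process with invariant measure $\gamma=\bigotimes_kN(0,1/(2\lambda_k))$. Its semigroup $P^0_t$ is self-adjoint on $L^2(\gamma)$, with eigenvalues $\exp(-t\sum_k\nu_k\lambda_k)$ indexed by multi-indices $\nu$. Let $\mathcal N(\Lambda)$ count the $\nu$ with $\sum_k\nu_k\lambda_k\le\Lambda$. For every $t>0$,
$$\mathcal N(\Lambda)\le e^{t\Lambda}\prod_k(1-e^{-t\lambda_k})^{-1}\le\exp(t\Lambda+Ct^{-1/\alpha}).$$
Optimizing over $t$ gives
$$\mathcal N(\Lambda)\le\exp\big(C\Lambda^{1/(1+\alpha)}\big).\tag{4}$$

**Theorem 1.** *There is a predictive density $\hat p_N(\cdot\mid v_{1:N})$, whose construction uses only $\sigma$ and the data, with the following property. For $N\ge4$ and every system in $\mathcal C(b,K)$,*
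$$\mathbb E\,\mathrm{KL}\big(\mathrm{Law}(v_{N+1}\mid v_{\le N})\,\|\,\hat p_N\big)\le C\mathcal E_N,$$
*where*
$$\mathcal E_N=\min_{2\le L\le N/2}\Big\{\frac1L+\frac{(\log L)^{b(2d+6)}\,\mathcal N\big(C(\log L)^b\big)^2}{N}\Big\}.$$
*For each $j\ge1$, a clipped mean of the iterated prediction satisfies $\operatorname{Err}_j\le Cj(\log N)^{2b}\mathcal E_N$.*

For the proof we measure observations in units of $\sigma$, so that $\sigma=1$.

### 2.1. Finite-rank forecasting model

Let $\mathbb E^0_x$ denote expectation for the Ornstein–Uhlenbeck process started at $x$, and put
$$Z_t=\exp\Big(\int_0^tF\cdot dW-\tfrac12A_t\Big)\mathbf 1_{\{A_t<\infty\}}.$$
Stop a solution of (2) when its action reaches $n$, apply Girsanov's theorem, and let $n\to\infty$. This shows that, given the past and $x(0)=x$, its path on $[0,t]$ has density $Z_t$ with respect to the Ornstein–Uhlenbeck path. In particular, the solution is Markov with kernel $P_tf(x)=\mathbb E_x^0[Z_tf(x(t))]$.

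The operator $P_t$ need not be bounded on $L^2(\gamma)$, so we discount paths of large action. For an integer $J\ge2$, set
$$\chi_J(a)=e^{-2a}\sum_{j=0}^J\frac{(2a)^j}{j!},\qquad \bar Pf(x)=\mathbb E^0_x\big[Z_{\tau/2}\,\chi_J(A_{\tau/2})f(x(\tau/2))\big].$$
Here $\chi_J(a)$ is the probability that a Poisson variable of mean $2a$ is at most $J$. Note that $\chi_J(a)\le2^Je^{-a}$.

Let $p^0_x$ be the density of $P^0_{\tau/2}(x,\cdot)$ with respect to $\gamma$. Put $\Psi(x)=\frac13\log\int(p^0_x)^4d\gamma$, with $\Psi(x)=\infty$ if there is no density.

**Lemma 1.** *For every Borel $F$:*

*(a) There is an operator $\tilde P$ on $L^2(\gamma)$ of rank $r\le40J(J+1)\,\mathcal N(320J/\tau)$ with $\|\bar P-\tilde P\|\le e^{-3J}$ and $\|\tilde P\|\le e^J$.*

*(b) $|\bar Pf(x)|\le2^Je^{\Psi(x)/2}\|f\|_{L^2(\gamma)}$ whenever $\Psi(x)<\infty$.*

*Proof.* The exponential supermartingale of $3\int F\cdot dW$ gives, for all $x$ and $t$,
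$$\mathbb E^0_x(Z_te^{-A_t})^3\le1.\tag{5}$$
Two applications of Hölder's inequality now prove (b):
$$|\bar Pf(x)|\le2^J\big(P^0_{\tau/2}|f|^{3/2}(x)\big)^{2/3}\le2^J\|p_x^0\|_{L^4(\gamma)}^{2/3}\|f\|_{L^2(\gamma)} .$$

For (a), let $m=40J$ and $t=\tau/(2m)$, and define
$$T_jf(x)=\mathbb E^0_x\Big[Z_te^{-2A_t}\frac{(2A_t)^j}{j!}f(x(t))\Big].$$
The Markov property and the convolution of Poisson laws give
$$\bar P=\sum_{j_1+\dots+j_m\le J}T_{j_1}\cdots T_{j_m}.\tag{6}$$
Since $a^j/j!\le e^a$, (5) and Cauchy–Schwarz give $|T_jf|^2\le4^jP^0_t(f^2)$. Integrating against $\gamma$ yields $\|T_j\|\le2^j$. In the same way, $\|\bar P\|\le2^J$.

We next show that $T_0$ strictly contracts high frequencies. Let $Y=Z_te^{-2A_t}$ and $y=\mathbb E_x^0Y\in[0,1]$. By (5),
$$\operatorname{Var}Y\le(\mathbb E^0_xY)^{1/2}(\mathbb E^0_xY^3)^{1/2}-y^2\le\sqrt y-y^2\le\tfrac12 .$$
Writing $T_0f=yP_t^0f+\operatorname{Cov}(Y,f(x(t)))$, we obtain
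$$\|T_0f\|\le\|P^0_tf\|+2^{-1/2}\|f\|.$$
Let $\Pi$ project onto the eigenfunctions with $\sum_k\nu_k\lambda_k\le4/t=320J/\tau$. Then
$$\|T_0(I-\Pi)\|\le e^{-4}+2^{-1/2}<\tfrac34 .$$

Put $T'_0=T_0(I-\Pi)$ and $T_j'=T_j$ for $j\ge1$. Let $R$ be the sum (6) with every $T$ replaced by $T'$. It has $\binom{m+J}{J}\le(41e)^J$ terms, and each term has at least $39J$ zero indices. Hence
$$\|R\|\le\big(82e\,(3/4)^{39}\big)^J\le e^{-3J}.$$

Set $\tilde P=\bar P-R$. Expand each $T_0$ in (6) as $T_0'+T_0\Pi$. Group the terms containing $\Pi$ by the first position $i$ at which it occurs and by the sum $j$ of the earlier indices. This gives
$$\tilde P=\sum_{i=1}^m\sum_{j=0}^J\Big(\sum_{j_1+\dots+j_{i-1}=j}T'_{j_1}\cdots T'_{j_{i-1}}\Big)T_0\Pi\Big(\sum_{j_{i+1}+\dots+j_m\le J-j}T_{j_{i+1}}\cdots T_{j_m}\Big).$$
Each of the $m(J+1)$ summands has rank at most $\mathcal N(320J/\tau)$. Finally, $\|\tilde P\|\le2^J+e^{-3J}\le e^J$. ∎

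### 2.2. Time-lagged windows

Let $\phi$ be the standard Gaussian density on $\mathbb R^d$, and let $\mathrm{He}_\nu$ be its orthonormal Hermite polynomials. A *model* $\mathfrak m$ consists of:

- positive integers $L,r,D,n$, with $L\ge2$;
- vectors $a,a'\in\mathbb R^r$;
- matrices $B_\nu\in\mathbb R^{r\times r}$ for $|\nu|\le D$.

All entries must be multiples of $2^{-n}$ of absolute value at most $2^n$. Put
$$B(v)=\sum_{|\nu|\le D}B_\nu\mathrm{He}_\nu(v),\qquad p_{\mathfrak m}(v_{1:L})=a^\top B(v_1)\cdots B(v_L)\,a'\prod_{i=1}^L\phi(v_i).$$
As in [1], an $r$-dimensional coefficient vector is propagated linearly. One multiplication by $B(v_i)$ combines the forecast step and the Bayesian update.

Let $q_{\mathfrak m}$ be the probability density proportional to $\max(p_{\mathfrak m},0)+L^{-4}\phi^{\otimes L}$. Let $p$ be the true density of $v_{1:L}$.

**Lemma 2.** *Let $L\ge2$ and $J=\lceil C(\log L)^b\rceil$, with $C$ large enough. There is a model with window $L$, $r\le CJ^2\mathcal N(CJ)$ and $D,n\le CJ^2$ such that $\mathrm{KL}(p\|q_{\mathfrak m})\le C/L$.*

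*Proof.* Let $\mu$ be the law of $x(0)$, and let $E_v$ be multiplication by $\exp(v\cdot h-|h|^2/2)$. Then
$$p=\phi^{\otimes L}\,\mu\big[P_\tau E_{v_1}P_\tau\cdots E_{v_L}P_\tau1\big].\tag{7}$$

*Step 1: truncation.* Let $\Omega=\{\Psi\le J,\ |h|\le J\}$. In (7), replace $P_\tau$ by $\mathbf 1_\Omega\bar P^2$ and $E_v$ by $\mathbf 1_\Omega E_v$. The result $p_1$ satisfies $0\le p_1\le p$, and a union bound gives
$$\int(p-p_1)\le(L+1)\mu(\Omega^c)+2(L+1)\,\mathbb E\big[1-\chi_J(A_{\tau/2})\big].$$
Poisson tails give $1-\chi_J(a)\le(e/4)^J$ for $a\le J/8$. The moments in (3), and the bound $\|\Psi\|_{L^q(\mu)}\le Cq^b$ from Appendix A, therefore imply
$$\int(p-p_1)\le CL\exp(-cJ^{1/b}).$$

*Step 2: finite rank.* For a family of signed kernels $M_v$, use the norm
$$\sup_x\int\|M_v(x,\cdot)\|_{TV}\,\phi(v)\,dv,$$
where $\|\cdot\|_{TV}$ is the mass of the absolute value. This norm is submultiplicative when each factor has its own variable $v$. The factors in $p_1$ have norm at most one.

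Let $\psi_1,\dots,\psi_r$ be an orthonormal basis of $(\ker\tilde P)^\perp$. Put $U_i=\mathbf 1_\Omega\bar P\tilde P\psi_i$ and
$$\hat Pf=\sum_iU_i\int\psi_if\,d\gamma .$$
Since $2^Je^{J/2}\le e^{2J}$, Lemma 1 gives $|U_i|\le e^{3J}$. It also shows that $\hat P-\mathbf 1_\Omega\bar P^2$ has kernel norm at most $e^{-J}$.

Let $D=8J^2$, and let $\hat E_v$ be multiplication by
$$\mathbf 1_\Omega\sum_{|\nu|\le D}\frac{h^\nu}{\sqrt{\nu!}}\,\mathrm{He}_\nu(v).$$
By orthonormality, $\hat E_v-\mathbf 1_\Omega E_v$ has norm at most $(\sum_{k>D}J^{2k}/k!)^{1/2}\le e^{-J}$.

Any product of at most $2L+1$ factors $\hat P,\hat E_v$ thus has norm at most $(1+e^{-J})^{2L+1}\le2$. Substituting these factors in (7) gives a function $p_2$ with $\int|p_1-p_2|\le CLe^{-J}$. It has the form of $p_{\mathfrak m}$, with
$$a_i=\mu(U_i),\qquad a_i'=\int\psi_i\,d\gamma,\qquad B(v)_{ij}=\int\psi_i\hat E_vU_j\,d\gamma .$$
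All entries of $a,a',B_\nu$ are at most $e^{3J+J^2/2}$ in absolute value.

*Step 3: rounding.* Measure matrices and vectors by the sum of the absolute values of their entries, integrated against $\phi$ in each variable. The $(i,j)$ entry of a consecutive product of the $B(v)$ equals
$$\int\psi_i\,\hat E\hat P\cdots\hat P\hat E\,U_j\,d\gamma .$$
Every such product therefore has norm at most $\Gamma=2r^2e^{3J}$, and so do $a$ and $a'$.

Rounding the entries to multiples of $2^{-n}$ changes each of the $L+2$ factors by at most $\delta=r^2(D+1)^d2^{-n}$. Expand the rounded product. A term with $k$ error factors contains at most $k+1$ unperturbed runs of matrices, so its norm is at most $\delta^k\Gamma^{k+3}$. The total change is at most
$$\Gamma^3\big((1+\delta\Gamma)^{L+2}-1\big).$$
Since $\log r$ and $\log L$ are $O(J)$, taking $n$ to be a large multiple of $J^2$ makes this less than $e^{-J}$. Together, the three steps give $\int|p-p_{\mathfrak m}|\le L^{-4}$.

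*Step 4: relative entropy.* It follows that $q=q_{\mathfrak m}$ satisfies $\int|p-q|\le4L^{-4}$ and $q\ge\frac12L^{-4}\phi^{\otimes L}$. Since $p\le(2\pi)^{-dL/2}$,
$$\log(p/q)\le\log(2L^4)+\tfrac12\sum_i|v_i|^2 .$$
The right side has $L^2(p)$ norm at most $CL$. Now use $\log z\le(1-1/z)(1+\log z)$ for $z\ge1$, followed by Cauchy–Schwarz:
$$\mathrm{KL}(p\|q)\le\big(\mathbb E(1-q/p)_+\big)^{1/2}\,\big\|1+\log_+(p/q)\big\|_{L^2(p)}\le CL^{-2}\cdot L .\qquad∎$$

### 2.3. Bayesian averaging

Let $N_0=\lfloor N/2\rfloor$. On models with $L\le N_0$, take a prior $\pi$ that gives $(L,r,D,n)$ weight proportional to $(LrDn)^{-2}$ and is uniform over the entries. The model of Lemma 2 then has
$$\log(1/\pi(\mathfrak m))\le CJ^{2d+6}\mathcal N(CJ)^2.\tag{8}$$

Write $\ell_{\mathfrak m}(i)=q_{\mathfrak m}(v_i\mid v_{i-L+1:i-1})$ for the conditional density of the last entry of a window. Define
$$\hat p_N(v_{N+1}\mid v_{1:N})=\frac1{N_0}\sum_{s=1}^{N_0}\frac{\sum_{\mathfrak m}\pi(\mathfrak m)\prod_{i=N+2-s}^{N+1}\ell_{\mathfrak m}(i)}{\sum_{\mathfrak m}\pi(\mathfrak m)\prod_{i=N+2-s}^{N}\ell_{\mathfrak m}(i)} .$$
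The number of lags and the number of basis functions are thus weighted by the data and need no tuning.

*Proof of Theorem 1.* Apply Jensen's inequality to the average over $s$. By stationarity, we may shift the $s$-th term so that its products start at $i=1$. The logarithms then telescope, and for every $\mathfrak m$,
$$\mathbb E[-\log\hat p_N]\le\frac1{N_0}\mathbb E\Big[-\log\sum_{\mathfrak m'}\pi(\mathfrak m')\prod_{i=1}^{N_0}\ell_{\mathfrak m'}(i)\Big]\le\mathbb E[-\log\ell_{\mathfrak m}(L)]+\frac{\log(1/\pi(\mathfrak m))}{N_0}.$$

Let $H_L$ be the differential entropy of $v_L$ given $v_{1:L-1}$, and let $H_\infty$ be its entropy given the whole past. The chain rule gives
$$\mathbb E[-\log\ell_{\mathfrak m}(L)]\le H_L+\mathrm{KL}(p\|q_{\mathfrak m}).$$
Since $H_L$ is nonincreasing,
$$L(H_L-H_\infty)\le\sum_{i=1}^L(H_i-H_\infty)=I(v_{\le0};v_{1:L})\le C,$$
where the last bound is proved in Appendix A. The risk in the theorem equals $\mathbb E[-\log\hat p_N]-H_\infty$. Lemma 2 and (8) therefore prove the first claim.

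For lead time $j\tau$, use the joint prediction $\prod_{i=0}^{j-1}\hat p_{N+i}$ of $v_{N+1:N+j}$. By the chain rule and the monotonicity of $\mathcal E_N$, its expected KL error is some $\Delta\le Cj\mathcal E_N$.

Choose $\varrho=C(\log N)^b$ so that $\mathbb E|v_1|^2\mathbf 1_{\{|v_1|>\varrho\}}\le1/N$. Let $\hat u$ be the predicted mean of $v_{N+j}\mathbf 1_{\{|v_{N+j}|\le\varrho\}}$. Since $u_{N+j}$ and $v_{N+j}$ have the same conditional mean given $v_{\le N}$, Pinsker's inequality gives
$$\operatorname{Err}_j(\hat u)\le4\varrho^2\Delta+2/N.\tag{9}$$
As $\mathcal E_N\ge2/N$, this proves the second claim. ∎

**Remark.** The proof uses the reference process only through Girsanov's formula, its discrete self-adjoint spectrum, and the moments of $\Psi$. It therefore also covers diffusions on a manifold, the setting of [1, 2], when they are elliptic. Suppose the manifold is closed and of dimension $n$, the diffusion tensor is smooth and positive definite, and the drift and $h$ are bounded and measurable. Take as reference the Brownian motion of the metric given by the inverse diffusion tensor. Then $\Psi$ is bounded, $b=1$, and Weyl's law gives $\mathcal N(\Lambda)\le C(1+\Lambda)^{n/2}$. The same $\hat p_N$ has KL error $O((\log N)^{n+2d+6}/N)$, with a constant depending on the system.

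## 3. Optimal forecasting of a single Fourier mode

Define the minimax excess error
$$\mathcal R_N=\inf_{\hat u}\ \sup_{\mathcal C(b,K)}\operatorname{Err}_1(\hat u).$$

**Theorem 2.** *Suppose there are infinitely many modes, with $\lambda_k\asymp k^\alpha$. Let $d=2$, let $K$ be sufficiently large, and put $\theta=b/(1+\alpha)$. For all large $N$,*
$$N^{-1}e^{c(\log N)^\theta}\le\mathcal R_N\le N^{-1}e^{C(\log N)^\theta}\qquad\text{if }\theta<1,$$
$$N^{-1+c}\le\mathcal R_N\le e^{-c(\log N)^{1/\theta}}\qquad\text{if }\theta\ge1 .$$
*In particular, $\mathcal R_N=N^{-1+o(1)}$ if and only if $b<1+\alpha$. The lower bounds hold even when $F$ is smooth and $h(x)=(x_1,x_2)$ is known.*

By (9), the minimax KL error obeys the same bounds.

The upper bounds follow from Theorem 1 and (4), and they hold for every $d$ and $K$. Take $L=\lfloor N/2\rfloor$ when $\theta<1$. Otherwise take $\log L\approx c(\log N)^{1/\theta}$ with $c$ small.

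For the lower bounds, we let the hidden modes make rare visits to $M$ metastable wells. The coordinate $x_1$ reveals which well is occupied. The coordinate $x_2$ receives a small push whose sign depends on the well. The perfect model knows these $M$ signs, but $N$ observations are too few to learn them.

### 3.1. Test systems

Throughout this section $N$ is large. Set
$$\varepsilon=N^{-1/20},\quad \ell=\log(1/\varepsilon),\quad m=\big\lfloor\tfrac1{16}\min(\ell^\theta,\ell)\big\rfloor,\quad M=\lfloor e^{m/8}\rfloor,\quad \delta^2=\frac{\sigma^2M}{16N\varepsilon}.$$
Then $M\le\varepsilon^{-1/128}$, $M$ exceeds every fixed power of $\log N$, and $\delta\le1$. It suffices to prove that $\mathcal R_N\ge cM/N$.

By the Varshamov–Gilbert lemma [15, Lemma 4.7], there are $w^1,\dots,w^M\in\{\pm1\}^m$ with pairwise Hamming distances at least $m/4$. Let $y=(x_3,\dots,x_{m+3})$, with standardized coordinates $z_k=\sqrt{2\lambda_k}\,x_k$. In these coordinates, define
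$$z^0=0,\qquad z^S=(4\sqrt\ell,\,4w^S)\quad(1\le S\le M),\qquad \mu_*=\sum_{S=0}^M\pi_S\,N(z^S,I),$$
where $\pi_0=1-\varepsilon$ and $\pi_S=\varepsilon/M$ for $S\ge1$. Let $f_S(y)$ be the posterior probability of component $S$ given $y$.

For signs $\eta\in\{\pm1\}^M$, with $\eta_0=0$, set
$$F_1=\lambda_1\sum_S\frac SMf_S,\qquad F_2=\lambda_2\delta\sum_S\eta_Sf_S,\qquad F_k=\sqrt{\lambda_k/2}\,\sum_Sf_Sz_k^S\quad(3\le k\le m+3).$$
All other components of $F$ vanish.

The drift of $y$ is half the gradient of its log-density under $\mu_*$. Hence $y$ is a reversible diffusion with invariant law $\mu_*$ and Dirichlet form
$$\mathcal D(\varphi)=\int\sum_k\lambda_k(\partial_{z_k}\varphi)^2d\mu_* .$$
Take $y$ stationary, and put
$$g^k_S(i)=\int_{-\infty}^{i\tau}\lambda_ke^{-\lambda_k(i\tau-t)}f_S(y(t))\,dt\in[0,1].$$
The stationary solution satisfies
$$x_1(i\tau)=\sum_S\frac SM\,g_S^1(i)+\zeta_1(i\tau),\qquad x_2(i\tau)=\delta\sum_S\eta_S\,g^2_S(i)+\zeta_2(i\tau).$$
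Here $\zeta_1,\zeta_2$ are stationary Ornstein–Uhlenbeck processes, independent of each other and of $y$.

We check (3). The choice of $m$ gives
$$\Lambda_*:=\max_S\sum_k\lambda_k(z^S_k)^2\le C(\ell+m^{1+\alpha})\le C\ell^b .$$
Thus $|F|^2\le C\ell^b(1-f_0)$. Since $0\le1-f_0\le1$ and $\mathbb E(1-f_0)=\varepsilon$,
$$\|A_\tau\|_{L^q}\le C\ell^be^{-\ell/q}\le C'q^b .$$
Each observed coordinate is Gaussian plus a term bounded by one. These constants do not depend on $N$ or $K$, so all $2^M$ systems belong to $\mathcal C(b,K)$ when $K$ is large.

### 3.2. Metastability and mixing

*The occupied well changes slowly.* Let $\Theta=\sum_S\mathbb Ef_S(1-f_S)$. Bounding each $\mathbb Ef_Sf_{S'}$ by the Hellinger affinity of the two weighted components gives
$$\Theta\le\sum_{S\ne S'}\sqrt{\pi_S\pi_{S'}}\,e^{-|z^S-z^{S'}|^2/8}\le\varepsilon Me^{-2m}+2\sqrt{\varepsilon M}\,\varepsilon^2\le2\varepsilon M^{-15}.$$
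Since $\nabla_zf_S=f_S\sum_{S'}f_{S'}(z^S-z^{S'})$, we have $\sum_S\mathcal D(f_S)\le4\Lambda_*\Theta$. By reversibility, the vector $f=(f_0,\dots,f_M)$ satisfies
$$\mathbb E\|f(y(t))-f(y(t'))\|_2^2\le8\Lambda_*\Theta\,|t-t'| .$$

Let $S^*$ be the first index maximizing $f_S(y(N\tau))$, and let $\mathbf e_{S^*}$ be the corresponding unit vector. At time $N\tau$,
$$\|f-\mathbf e_{S^*}\|_1=2(1-f_{S^*})\le2\sum_Sf_S(1-f_S).$$
Using $\|\cdot\|_1^2\le(M+1)\|\cdot\|_2^2$ and $\Lambda_*\le M$, we conclude that
$$\mathbb E\|f(y(t))-\mathbf e_{S^*}\|_1^2\le C\varepsilon M^{-13}(1+|t-N\tau|),\qquad \varepsilon/2\le\mathbb P(S^*\ne0)\le2\varepsilon.\tag{10}$$

*The process mixes within the training period.* We use a mixture argument as in [16]. Let $\mathbb E_S$ and $\operatorname{Var}_S$ refer to $N(z^S,I)$. Cauchy–Schwarz gives
$$(\mathbb E_S\varphi-\mathbb E_0\varphi)^2\le e^{|z^S|^2}\operatorname{Var}_0\varphi,$$
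and $|z^S|^2\le17\ell$. By the Gaussian Poincaré inequality,
$$\operatorname{Var}_{\mu_*}\varphi\le\sum_S\pi_S\big[\operatorname{Var}_S\varphi+(\mathbb E_S\varphi-\mathbb E_0\varphi)^2\big]\le(1+2\varepsilon e^{17\ell})\int|\nabla_z\varphi|^2d\mu_* .$$
The relaxation time of $y$ is therefore some $T\le C\varepsilon^{-16}=CN^{4/5}$.

For $S\ge1$ we have $\operatorname{Var}f_S\le\mathbb Ef_S=\varepsilon/M$. The decay of covariances, followed by Cauchy–Schwarz in $S$, gives
$$\sum_{S\ge1}\mathbb E\big[\mathbf 1_{\{S^*=S\}}f_S(y(t))\big]\le2\varepsilon\big(\varepsilon/M+e^{-|t-N\tau|/T}\big).$$
Since $T=o(N\varepsilon/M)$, it follows that
$$\mathbb E\Big[\mathbf 1_{\{S^*\ne0\}}\sum_{i=1}^Ng^2_{S^*}(i)\Big]\le2\varepsilon\Big(\frac{N\varepsilon}M+1+\frac T\tau\Big)\le\frac{4N\varepsilon^2}M.\tag{11}$$

### 3.3. Error of the perfect model

Let $n_i=\zeta_2(i\tau)+\sigma\xi_{i,2}$ and $\rho=e^{-\lambda_2\tau}$. The Kalman predictor of $\zeta_2$ obeys
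$$\hat\zeta_{i+1}=\rho\big[(1-k_i)\hat\zeta_i+k_in_i\big],\qquad \hat\zeta_1=0,$$
with gains $k_i\in[0,1]$. Hence
$$\zeta_2((N+1)\tau)=\sum_{j=1}^Na_jn_{N+1-j}+e,\qquad 0\le a_j\le\rho^j,\qquad \kappa:=1-\sum_ja_j\ge1-\rho .$$
The residual $e$ is centered and independent of $(y,v_{1:N})$, and its law does not depend on $\eta$. The second component of the target is therefore
$$u_{N+1,2}=e+\sum_ja_jv_{N+1-j,2}+\delta X,\tag{12}$$
where
$$X=\sum_S\eta_S\Big[g_S^2(N+1)-\sum_ja_j\,g^2_S(N+1-j)\Big].$$
All time averages in $X$ have exponentially decaying weights. Minkowski's inequality and (10) thus give, uniformly in $\eta$,
$$\mathbb E(X-\kappa\eta_{S^*})^2\le C\varepsilon M^{-13}.\tag{13}$$

Let $\bar v$ be the mean of the last $M^3$ values of $v_{i,1}$. Let $\hat S$ be the element of $\{0,\dots,M\}$ nearest to $M\bar v$. By (10), the part of $\bar v$ driven by $y$ differs from $S^*/M$ by at most $C\varepsilon M^{-10}$ in mean square. The remaining part is centered Gaussian with variance at most $CM^{-3}$. Hence
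$$\mathbb P(\hat S\ne S^*)\le C\varepsilon M^{-8}+2e^{-cM}=o(\varepsilon).$$

The perfect model knows $\eta$, so it does at least as well as the forecast $\sum_ja_jv_{N+1-j,2}+\delta\kappa\eta_{\hat S}$. By (12) and (13), its mean square error in the second component is at most
$$\mathbb Ee^2+o(\delta^2\varepsilon).\tag{14}$$

### 3.4. Error of a learned forecast

Draw $\eta$ uniformly. Let $\mathcal H$ be generated by $v_{1:N}$, the path $y$, and all signs except $\eta_{S^*}$.

Condition on $y$, with $S^*=S\ne0$, and on the other signs. The data then depend on $\eta_S$ only through the shift $\delta\eta_S\,(g_S^2(i))_{i\le N}$ of a Gaussian vector with covariance at least $\sigma^2I$. Since $g_S^2(i)\in[0,1]$, the conditional mutual information between $\eta_S$ and the data is at most
$$\frac{\delta^2}{2\sigma^2}\sum_{i=1}^Ng^2_S(i).$$
By Pinsker's inequality, the mean of $(\mathbb E[\eta_S\mid\mathcal H])^2$ is at most twice this quantity. Now (10), (11) and the choice of $\delta$ give
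$$\mathbb E\big(\eta_{S^*}-\mathbb E[\eta_{S^*}\mid\mathcal H]\big)^2\ge\frac\varepsilon2-\frac{\delta^2}{\sigma^2}\cdot\frac{4N\varepsilon^2}{M}=\frac\varepsilon4 .$$

Every forecast is $\mathcal H$-measurable. By (12) and (13), its mean square error in the second component, averaged over $\eta$, is at least
$$\mathbb Ee^2+\delta^2\,\mathbb E\big(X-\mathbb E[X\mid\mathcal H]\big)^2\ge\mathbb Ee^2+\big(\tfrac14-o(1)\big)\kappa^2\delta^2\varepsilon .$$
The excess error in the first component is nonnegative. Subtracting (14) therefore yields
$$\mathcal R_N\ge\frac{\kappa^2\delta^2\varepsilon}5=\frac{\kappa^2\sigma^2}{80}\,\frac MN .$$
Since $\log M\ge c(\log N)^{\min(\theta,1)}$, Theorem 2 is proved. ∎

## 4. Forecasting Lorenz-96 and geophysical turbulent modes

Condition (3) follows from the usual energy estimate. Write $\|u\|_{\mathcal A}=\|\mathcal A^{1/2}u\|$. We consider solutions of (1) that are continuous in $\|\cdot\|$ and locally square integrable in $\|\cdot\|_{\mathcal A}$.

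**Proposition 3.** *Suppose that $\operatorname{Tr}Q<\infty$ and*
$$\langle u,G(u)\rangle\le\tfrac12\|u\|_{\mathcal A}^2+K_1,\qquad \|Q^{-1/2}G(u)\|^2\le K_1(1+\|u\|^2)(1+\|u\|^2_{\mathcal A}).$$
*Then every stationary solution, observed through a fixed finite set of modes, belongs to $\mathcal C(2,K)$. The constant $K$ depends only on $\mathcal A,Q,K_1,\tau$.*

*Proof.* In this proof the constants depend on $\mathcal A,Q,K_1,\tau$. Itô's formula gives
$$d\|u\|^2\le(C-\|u\|_{\mathcal A}^2)\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le C\|u\|^2_{\mathcal A}\,dt,$$
for a local martingale $\mathcal M$. With $a=\lambda_1/2$ and $t\le\tau$, it follows that
$$e^{at}\|u(t)\|^2+\tfrac14\int_0^te^{as}\|u\|_{\mathcal A}^2\,ds\le\|u(0)\|^2+C+V,\tag{15}$$
where
$$V=\sup_{t\le\tau}\Big(\int_0^te^{as}d\mathcal M-\tfrac14\int_0^te^{as}\|u\|^2_{\mathcal A}\,ds\Big).$$
The exponential martingale inequality gives $\mathbb P(V>z)\le e^{-cz}$.

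Iterating (15) backward in time and using stationarity, we get
$$\|u(0)\|^2\le\sum_{j\ge1}e^{-aj\tau}(C+V_j),$$
where each $V_j$ has the law of $V$. Thus $\|u(0)\|^2$ has $L^q$ norm at most $Cq$. By (15), so do $\sup_{t\le\tau}\|u\|^2$ and $\int_0^\tau\|u\|^2_{\mathcal A}ds$. The second hypothesis and Cauchy–Schwarz now give $\|A_\tau\|_{L^q}\le Cq^2$. The observed modes are bounded by $\|u\|$. ∎

**Lorenz-96.** Add independent white noise of any positive amplitude to each of the $n$ equations
$$\dot u_l=(u_{l+1}-u_{l-2})u_{l-1}-u_l+f .$$
The quadratic term conserves energy, so Proposition 3 applies with $\mathcal A=I$ for every forcing $f$. Here $\mathcal N(\Lambda)\le(1+\Lambda)^n$, and Theorem 1 gives
$$\operatorname{Err}_j\le Cj\,(\log N)^{4n+4d+16}/N .$$
The number of sites affects the constant and the power of the logarithm, but not the power of $N$.

**Barotropic turbulence.** On the two-dimensional torus, consider the mean-zero vorticity $\omega=\Delta\psi$, governed by
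$$d\omega+\big(\nabla^\perp\psi\cdot\nabla\omega+\beta\psi_x+\kappa\omega+\nu\nabla^8\omega\big)dt=\Phi(\omega)\,dt+\varsigma(-\Delta)^{-1}dW,$$
with $\nu,\varsigma>0$ and $\kappa\ge0$. The hyperviscosity has the same order as in the quasi-geostrophic experiments of [1]. The term $\Phi$ is any bounded measurable map into mean-zero $H^2$ functions, such as an unknown forcing or subgrid feedback.

Take $\mathcal A=\nu\nabla^8+\kappa$ and $Q=\varsigma^2(-\Delta)^{-2}$, which has finite trace. The advection and $\beta$ terms are orthogonal to $\omega$. Since $H^2$ is an algebra, interpolation gives
$$\|\nabla^\perp\psi\cdot\nabla\omega\|_{H^2}\le C\|\omega\|_{H^1}\|\omega\|_{H^3}\le C\|\omega\|_{L^2}\|\omega\|_{H^4}.$$
Also $\|\psi_x\|_{H^2}\le C\|\omega\|_{H^4}$, so Proposition 3 applies.

Here $\alpha=4$ and $b=2$. For every stationary solution, any fixed finite set of noisy modes can therefore be forecast with
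$$\operatorname{Err}_j\le\frac jN\exp\big(C(\log N)^{2/5}\big).$$

## 5. Summary

We proved that a nonparametric forecast trained only on noisy modes approaches the perfect model at a nearly parametric rate. The observation noise is fixed, the state space may be infinite-dimensional, and the nonlinearity need only be measurable and satisfy (3). The cost of learning is set by the dissipation spectrum and the tails of the action. The exponent $b/(1+\alpha)$ is sharp whenever it is less than one, and otherwise a nearly parametric rate is impossible.

The results have limits. Every mode must receive some stochastic forcing, and the constants deteriorate as this forcing vanishes, so the deterministic experiments of [1] are not covered. Our predictor averages over all finite models. It establishes how much data suffices, but we give no efficient algorithm, and we make no claim about the diffusion maps algorithm itself. For $b\ge1+\alpha$, the upper and lower bounds do not match.

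## Appendix A. Smoothing and memory estimates

We prove that, throughout $\mathcal C(b,K)$,
$$\|\Psi\|_{L^q(\mu)}\le Cq^b\qquad\text{and}\qquad I(v_{\le0};v_{\ge1})\le C .$$

Put $\rho_k=e^{-\lambda_k\tau/2}$ and $z_k=\sqrt{2\lambda_k}\,x_k$. In these coordinates $P^0_{\tau/2}(x,\cdot)$ is the product of the laws $N(\rho_kz_k,1-\rho_k^2)$. The function $\Psi$ is its Rényi divergence of order four from $\gamma$. Gaussian integration gives
$$\Psi(x)=\sum_k\Big[-\tfrac12\log(1-\rho_k^2)-\tfrac16\log(1+3\rho_k^2)+\frac{2\rho_k^2z_k^2}{1+3\rho_k^2}\Big]\le C+2\sum_k\rho_k^2z_k^2 .$$

By stationarity and variation of constants,
$$z_k(0)=\chi_k+\sqrt{2\lambda_k}\int_{-\infty}^0e^{\lambda_ks}F_k(x(s))\,ds,$$
where each $\chi_k$ is standard Gaussian. Cauchy–Schwarz gives
$$\sum_k\rho_k^2z_k(0)^2\le2\sum_k\rho_k^2\chi_k^2+4\int_{-\infty}^0e^{\lambda_1s}|F(x(s))|^2ds .$$
The first term has $L^q$ norm at most $Cq$. Splitting the integral into intervals of length $\tau$ and using (3) bounds the second by $Cq^b$. This proves the first estimate.

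For the second estimate, write $P=P_{\tau/2}(x,\cdot)$ and $P^0=P^0_{\tau/2}(x,\cdot)$. The entropy inequality gives
$$\int\log p_x^0\,dP\le\mathrm{KL}(P\|P^0)+\log\int(p_x^0)^2d\gamma .$$
The last term is the Rényi divergence of order two, so it is at most $\Psi(x)$. Girsanov's formula gives $2\,\mathrm{KL}(P\|P^0)\le\mathbb E[A_{\tau/2}\mid x(0)=x]$. Hence
$$\mathrm{KL}(P\|\gamma)\le\mathbb E[A_{\tau/2}\mid x(0)=x]+\Psi(x).$$
By the Markov property and data processing,
$$I(v_{\le0};v_{\ge1})\le I\big(x(0);x(\tau/2)\big)\le\mathbb E\,\mathrm{KL}\big(P_{\tau/2}(x(0),\cdot)\,\|\,\gamma\big)\le\mathbb EA_{\tau/2}+\mathbb E\Psi(x(0))\le C .\qquad∎$$
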